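\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short construction of everywhere unbalanced configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering the pseudoline version of a question of Kupitz, Conlon and Lim showed that for every large $n$ there is a generalised configuration of $n$ points in which every pseudoline has at least $c\log\log n$ more points on one side than on the other. By a theorem of Pinchasi, only the constant $c$ can be improved. We give a short proof of their result, replacing its recursive construction by an explicit procedure indexed by edges of a hypercube.
\end{abstract}

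\section{Introduction}

How evenly can a finite planar set be split by a line through two of its points? Define the \textit{imbalance} of a line to be the absolute difference between the numbers of points on its two sides. Kupitz~\cite{K79} conjectured that some line spanned by the set always has imbalance at most one. Alon found counterexamples (see~\cite{CL}), but these leave open whether some larger constant would do. For more on the history of the problem, see~\cite{BMP05,CL}.

The question also makes sense for pseudolines. A \textit{generalised configuration} consists of finitely many points in the plane and a family of simple curves, called \textit{pseudolines}, which are unbounded in both directions and pairwise meet at most once, such that every two points lie on a pseudoline and every pseudoline passes through at least two points. Pinchasi~\cite{P03} proved the following upper bound in this setting. All our logarithms are to base $2$.

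\begin{thm}[Pinchasi]\label{thm:pin}
For some constant $C$ and all large $n$, every generalised configuration of $n$ points has a pseudoline of imbalance at most $C\log\log n$.
\end{thm}

Conlon and Lim~\cite{CL} proved a matching lower bound, and our purpose is to give a simpler proof of their theorem.

\begin{thm}[Conlon--Lim]\label{thm:main1}
For some constant $c>0$ and all large $n$, there is a generalised configuration of $n$ points in which every pseudoline has imbalance at least $c\log\log n$.
\end{thm}

Like both of these papers, we work with permutations of $[n]=\{1,\dots,n\}$. If the entries in positions $a,\dots,b$ of a permutation are increasing, where $a<b$, then the \textit{flip} $[a,b]$ reverses them. An \textit{allowable sequence}, a notion due to Goodman and Pollack~\cite{GP80}, leads from $1,\dots,n$ to $n,\dots,1$ by steps consisting of one or more disjoint flips. We only use one flip at a time. The \textit{imbalance} of the flip $[a,b]$ is $|(a-1)-(n-b)|$, which is twice the distance from its midpoint to $(n+1)/2$. We prove the following statement.

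\begin{thm}\label{thm:main2}
For all large $n$, there is an allowable sequence of permutations of $[n]$ in which every flip has imbalance at least $\frac13\log\log n-5$.
\end{thm}

Goodman and Pollack~\cite{GP84} showed that every allowable sequence of permutations of $[n]$ is realised by a generalised configuration of $n$ points. Its pseudolines correspond to the flips, and the one corresponding to $[a,b]$ has $a-1$ points on one side and $n-b$ on the other. Hence Theorem~\ref{thm:main2} implies Theorem~\ref{thm:main1}. This is the only outside result we use.

Much of our framework comes from~\cite{CL}. We keep a window of central positions and carry entries across it by spending long increasing blocks, which Conlon and Lim call ammunition. Lemma~\ref{lem:transfer} is a version of their Shifting and Reflection lemmas, with a binary counter in place of their induction. Also theirs are the ideas of reusing entries as ammunition at many scales, of measuring the leftovers by their width, of building an increasing block by carrying entries across singly and of setting the middle entries aside until the end.

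The simplification has two sources. First, the main recursion in~\cite{CL}, which maintains eight conditions, is replaced by a two-step loop whose validity comes down to one property of dyadic intervals. Second, we run this loop once on each side of the window, so that the second run clears up after the first. This removes the need for the balanced blocks of~\cite{CL}, together with their decomposition lemma and the estimates on their initial segments.

\section{Windows, moves and blocks}

Fix a positive integer $w$, the imbalance we are aiming for, and set $T=2^{w+1}$.

\begin{defn}
A \textit{block} is a finite sequence of distinct real numbers. We write $|B|$ for the size of a block $B$, $\ol B$ for its reverse and $BC$ for a concatenation. We write $B\prec C$ if every entry of $B$ is smaller than every entry of $C$. A \textit{state} $L[A]R$ is a block $LAR$ in which a segment $A$ of size $w$ is marked as occupying the \textit{window}.
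\end{defn}

The \textit{mirror image} of a state is obtained by reading it backwards and negating its entries. This operation takes increasing blocks to increasing blocks.

\begin{defn}
A \textit{move} is one of the following operations on a state, or the mirror image of one.
\begin{itemize}
\item A \textit{swap} exchanges two adjacent entries which are in increasing order and outside the window.
\item A \textit{turn} reverses an increasing segment formed by the last $j$ entries of the window and the next $j$ entries, for some $1\le j\le w$. The window stays in place.
\item A \textit{crossing} replaces a segment $X[C]EY$ by $\ol Y\,[\ol E]\,\ol C\,\ol X$, provided that $XCEY$ is increasing and $|E|=w$.
\end{itemize}
An arrow $\to$ between two states means that some sequence of moves leads from the first to the second.
\end{defn}

Outside the window, swaps allow us to replace $BC$ by $CB$ whenever $B\prec C$ and to sort any segment into decreasing order. Every move is a flip, but a crossing with $|X|\ne|Y|$ changes the position of the window. Our first lemma shows that this can be repaired afterwards.

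\begin{lem}[Padding]\label{lem:pad}
Let $LJR$ be an increasing block of size $n_0$ and suppose that $L[J]R\to\ol R\,[\ol J]\,\ol L$ using at least one crossing. Then, for every $n\ge n_0^2$ with $n\equiv w\pmod 2$, there is an allowable sequence of permutations of $[n]$ in which every flip has imbalance at least $w$.
\end{lem}

\begin{proof}
We make $|X|=|Y|$ in every crossing by extending the reversed segment with new entries. Those added at its left end are \textit{small}, that is, below all the old entries, while those added at its right end are \textit{large}, that is, above them all. Each new entry is used in one crossing. We start in increasing order and, between the original moves, keep the entries in the form
\[
(\text{used large})\,(\text{unused small})\,(\text{old entries})\,(\text{unused large})\,(\text{used small}).
\]
Before a crossing, swap the required numbers of innermost unused entries inwards to the two ends of the segment. The crossing takes them to the opposite sides of the window, where we swap them outwards to join the used entries. At the end, sort both sides into decreasing order.

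This gives an allowable sequence in which the window never changes position. The window holds the entries of $J$ in both the increasing and the decreasing order, so it is central. The midpoint of each move is at distance at least $w/2$ from the centre of the window, so every flip has imbalance at least $w$.

A crossing needs at most $|X|+|Y|$ new entries, which is less than the number of pairs it reverses. No pair is reversed twice, so we need at most $n_0+\binom{n_0}{2}\le n_0^2$ entries in total. This total has the parity of $w$, since the window is central, and we can raise it by any even number by adding equally many extra small and large entries to one crossing.
\end{proof}

\begin{defn}
An \textit{$r$-block} is a block with a given decomposition $X=X_1\cdots X_r$ into $r$ increasing, possibly empty, \textit{pieces}. We then write $X^*=\ol{X_1}\cdots\ol{X_r}$.
\end{defn}

The next lemma carries $r$ pieces across the window in each direction, at the cost of reversing $rT$ entries of ammunition.

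\begin{lem}[Transfer]\label{lem:transfer}
Let $r\ge1$, let $X$ and $Y$ be $r$-blocks and let $B$ be an increasing block with $|B|\ge rT$ and $X\prec B\prec Y$.
\begin{enumerate}
\item[(a)] If $A\prec B$, then $X[A]BY\to Y^*[A']FX^*A$, where $A'F=\ol B$.
\item[(b)] If $B\prec A$, then $XB[A]Y\to AY^*F[A']X^*$, where $FA'=\ol B$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (b) is the mirror image of (a), so we only prove (a). Suppose first that $r=1$. Number the places of the window $0,\dots,w-1$ from right to left. We perform $2^w$ steps, where step $i$ refills the places $p$ with $2^p\mid i$ using the next unused entries of $B$. This takes $\sum_{p=0}^{w-1}2^{w-p}=T-2$ entries in all, so we begin by swapping the first $|B|-(T-2)$ entries of $B$ to the right of $Y$.

The places refilled at step $i$ are the last $j$ places of the window, for some $j\ge1$. Such a place $p$ was previously filled at step $i-2^p$, where we regard $A$ as having arrived at step $0$. These step numbers strictly increase from left to right and later steps bring in larger entries. Hence, just before step $i$, these $j$ places and the next $j$ unused entries of $B$ form an increasing segment.

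For $i<2^w$, step $i$ is the turn which reverses this segment, after which we swap the $j$ entries that left the window to the right of $Y$. The entries of $A$ leave one at a time, from right to left, at steps $1,2,4,\dots,2^{w-1}$. We swap each of them beyond all the entries of $B$, so that $A$ is reassembled at the right end. Before step $2^w$, the state is therefore $X[C]EYF_0A$, where $E$ consists of the last $w$ entries of $B$, the blocks $C$ and $F_0$ make up the rest of $B$ and $C$ is increasing. The last step is a crossing, giving $\ol Y\,[\ol E]\,\ol C\,\ol XF_0A$. Sorting $\ol C\,\ol XF_0$ into decreasing order completes the case $r=1$.

For $r>1$, write $X=X'X_r$, $Y=Y_1Y'$ and $B=B_1B'$ with $|B_1|=T$. Swap $Y_1$ past $B'$ and apply the case $r=1$ to $X_r[A]B_1Y_1$. Further swaps then give
\[
\ol{Y_1}\;X'[A_1]B'Y'\;F_1\ol{X_r}A,\qquad\text{where }A_1F_1=\ol{B_1}.
\]
Now apply induction to $X'[A_1]B'Y'$ and swap $(X')^*$ past $A_1F_1$.
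\end{proof}

\section{The hypercube step}

In Lemma~\ref{lem:transfer}, the spent ammunition is decreasing and has not crossed the window, so transferring $r$ pieces creates at least $rT$ new ones. In this section, we show how to transfer many more pieces than we create.

\begin{defn}
An entry of a block is \textit{exposed} if it is smaller than every later entry. The \textit{width} of a block is the length of its longest decreasing subsequence.
\end{defn}

Any set of exposed entries can be swapped to the right end of the block, where they form an increasing segment, without changing the order of the other entries. Every longest decreasing subsequence ends in an exposed entry, so removing all the exposed entries from a non-empty block lowers its width. Repeating this gives the standard fact that a block of width at most $r$ can be turned into an $r$-block by swaps.

For the rest of the paper, set
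\[
k=8T^3,\qquad N=2^{k+1}T,\qquad r=2TN,\qquad m=rT.
\]

\begin{lem}\label{lem:main}
Let $X$ be an $m$-block and let $H$ be an increasing block of size $(N+m)T$. If $X\prec H$ and $A\prec H$, then
\[
X[A]H\to U[A']DX^*A,
\]
where $UA'D$ is a rearrangement of $H$ and $D$ is an $r$-block.
\end{lem}

Most entries of $H$ will be labelled by intervals of time. Typically, such an entry crosses to the left of the window when its interval starts, serves as ammunition for moving part of $X$ during the interval and returns to the right when the interval ends. There will be $kN/4$ intervals, but the returning entries will have width at most $2N$. The intervals are edges of a hypercube, in that their endpoints differ in one binary digit. Similar dyadic patterns are a familiar source of $N\log N$ lower bounds for forbidden submatrix problems (see, for example,~\cite{T05}).

\begin{proof}
Write $h(g)$ for the largest power of $2$ dividing a positive integer $g$. A \textit{pivot} is a multiple $g$ of $2T$ with $0<g<N$. The \textit{arcs} with pivot $g$ are the intervals in
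\[
E_g=\bigl\{[y,\,y+h(g)]\;:\;y\text{ odd},\ g-h(g)<y<g\bigr\}.
\]
Each of them lies in $(0,N)$ and has $g$ in its interior. It contains no other multiple of $h(g)$, so its pivot is the unique integer in it at which $h$ is largest. It follows that
\begin{equation}\label{eq:key}
\text{two arcs which contain each other's pivots have the same pivot.}
\end{equation}
For each of the $k$ lengths $\ell=2T,4T,\dots,N/2$, there are $N/(2\ell)$ pivots with $h(g)=\ell$, each with $\ell/2$ arcs. Thus every $|E_g|$ is a multiple of $T$ and there are $kN/4=mT$ arcs in all. We may therefore write
\[
H=B_1S_1B_2S_2\cdots B_NS_N,
\]
where $|B_s|=T$ and the entries of $S_s$ are identified with the arcs starting at $s$, in order of increasing length. When we call one arc smaller than another, we refer to their values in $H$.

We proceed in rounds $s=1,\dots,N$, each with the two steps below. After every step, the state will have the form
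\[
X'\,W\,[C]\,H'\,D\,(X'')^*A,
\]
where $X=X'X''$ is a division between two pieces or at an end, $H'$ is the unused final segment of $H$ and $WCD$ is a rearrangement of the rest of $H$. At the outset, $W$, $D$ and $X''$ are empty and $A$ is still in the window. Both steps require certain arcs to be exposed in $W$, which we verify afterwards.

\medskip
\noindent\textbf{Step 1:} Exchanging the arcs that end at $s$ for those that start at $s$.

\smallskip
\noindent
Bring the arcs in $W$ which end at $s$ to the right end of $W$, where they form an increasing block $Z$. The entries of $Z$ and $C$ come from $A$ or were used in earlier rounds, so they lie below $B_s$. Apply Lemma~\ref{lem:transfer}(a), with one piece on each side, to get
\[
Z[C]B_sS_s\to\ol{S_s}\,[C']\,F\,\ol Z\,C,\qquad\text{where }C'F=\ol{B_s}.
\]
Append $\ol{S_s}$ to what remains of $W$. Swap $F\ol ZC$ past the unused part of $H$ and add it to the front of $D$. In round $1$, we have $C=A$, which we leave at the right end and do not count as part of $D$.

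\medskip
\noindent\textbf{Step 2:} Spending the arcs with pivot $s$.

\smallskip
\noindent
If $s$ is not a pivot, do nothing. Otherwise, all the arcs of $E_s$ are in $W$, since they entered it when they started and no step has yet removed them. Bring them to the right end of $W$, where they form an increasing block, also denoted by $E_s$. Let $Q$ consist of the last $|E_s|/T$ pieces of $X'$ and swap it rightwards until it meets $E_s$. The window holds entries of $B_s$, so $Q\prec E_s\prec C$ and Lemma~\ref{lem:transfer}(b), with $Y$ empty, gives
\[
QE_s[C]\to CF\,[C']\,Q^*,\qquad\text{where }FC'=\ol{E_s}.
\]
Append $CF$ to what remains of $W$ and swap $Q^*$ past $H'D$.

\medskip
\noindent\textbf{Claim.} {\it Let $e=[y,z]$ be an arc with pivot $g$. Then $e$ is exposed in $W$ just before Step 2 of round $g$. If it lies in $W$ just before Step 1 of round $z$, then it is also exposed at that time.}

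\begin{proof}[Proof of the claim]
Consider the first failure, in round $s\in\{g,z\}$, and let $f<e$ come after $e$ in $W$. Entries join $W$ only at its right end and keep their order while they remain in it, so $f$ last joined $W$ in some round $u$ with $y\le u\le s$. If $f$ is not an arc, then $u$ is a pivot and $f$ belongs to $B_u$. Since $u$ is even and $y$ is odd, this gives $u>y$ and so $f>e$, a contradiction.

Hence $f$ is an arc $[y',z']$, say with pivot $g'$, and $u\in\{y',g'\}$. We have $y'\le y$ because $f<e$, and $z'\ge s$ because $f$ is still in $W$. Thus $f$ contains $g$. Moreover, $e$ contains $g'$. This is clear if $u=g'$, while if $u=y'$, then $y'=y$ and $f<e$ means that $f$ is a subinterval of $e$. By~\eqref{eq:key}, $g'=g$, so $f$ is a translate of $e$, with $y'<y$ and $z'<z$. Now $s\le z'<z$ forces $s=g$. But then Step 2 of round $g$ has not yet happened, so $u=y'<y$, a contradiction.
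\end{proof}

All $N$ rounds can therefore be carried out. They use up $H$ and, since $\sum_g|E_g|/T=m$, they transfer all of $X$. The final state is $W[C]DX^*A$, so we take $U=W$ and $A'=C$. It remains to show that $D$ has width at most $r$, since swaps will then make it an $r$-block.

Each round adds to the front of $D$ a block $\ol Z$ of arcs ending in that round and at most $T$ other entries. Consider a decreasing subsequence of $D$ made up of arcs $[y,z]$ from the blocks $\ol Z$. Along it, $z$ is non-increasing by the order of the rounds and $y$ is non-increasing by the order of $H$. The arcs are distinct, so $y+z$ strictly decreases and there are at most $2N$ terms. Hence $D$ has width at most $2N+TN\le r$.
\end{proof}

\section{The full construction}

We now prove Theorem~\ref{thm:main2}. Start from an increasing state $GP[J]H$ with $|G|=|H|=(N+m)T$ and $|P|=m$. Regard $P$ as an $m$-block whose pieces are single entries, so that $P^*=P$. Applying Lemma~\ref{lem:main} to $P[J]H$ and then swapping $U$ past $G$, we reach
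\[
U\,G\,[A]\,D\,PJ,
\]
where $UAD$ is a rearrangement of $H$ and $D$ is an $r$-block.

By adding empty pieces, we may view $D$ as an $m$-block. Since $G\prec A$ and $G\prec D$, the mirror image of Lemma~\ref{lem:main} gives $G[A]D\to AD^*D'[A']U'$, where $D'A'U'$ is a rearrangement of $G$ and $D'$ is an $r$-block. After swapping $U'$ past $PJ$, we have
\[
UAD^*\;D'[A']PJ\;U'.
\]

The block $PJ$ is increasing, lies above $D'$ and $A'$ and has size at least $m=rT$. Using it as the ammunition in Lemma~\ref{lem:transfer}(a), with $Y$ empty, we reach
\[
UAD^*\;[\ol J]\;\ol P\,(D')^*A'U'.
\]
The entries to the left of the window are now those of $H$ and the entries to its right are those of $GP$. Sorting each side gives $\ol H\,[\ol J]\,\ol P\,\ol G$.

The number of entries used is
\[
n_0=2(N+m)T+m+w\le 8T^3N=2kT\cdot2^k\le 2^{2k},
\]
and $4k=2^{3w+8}$. By Lemma~\ref{lem:pad}, for every $n\ge2^{2^{3w+8}}$ with $n\equiv w\pmod2$, there is an allowable sequence of permutations of $[n]$ whose flips all have imbalance at least $w$. Given a large $n$, take the largest $w\equiv n\pmod 2$ with $3w+8\le\log\log n$. Then $3w+14>\log\log n$, so $w\ge\frac13\log\log n-5$, which proves Theorem~\ref{thm:main2}. \qed

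\section{Concluding remarks}

Each of the two exponentials in our bound comes from counting in binary. The counter in Lemma~\ref{lem:transfer} makes each transfer cost $T=2^{w+1}$ entries, and the hypercube in Lemma~\ref{lem:main} recovers this cost by using $k=8T^3$ different lengths. The three factors of $T$ pay for the ammunition in Step 1, in Step 2 and in the final transfer, which explains the constant $\frac13$ in Theorem~\ref{thm:main2}. We have not tried to optimise it.

Our argument uses swaps freely and gives no reason for the resulting configurations to be realisable with straight lines. In particular, it does not settle the conjecture of Conlon and Lim~\cite{CL} that there are planar point sets in which every spanned line has arbitrarily large imbalance.

\end{document}
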